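\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}{}^n}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Equality in the polarization inequality]{Equality in the polarization inequality for conformal capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C45, Secondary 30C65, 31B15, 35J92}

\begin{abstract}
By results of Wolontis \cite{Wol} and Dubinin \cite{Dub87}, polarization does not increase the capacity of a condenser. For conformal capacity in dimensions $n\geq3$ the cases of equality have remained open. We show that if the field and one plate of the condenser are connected, then equality holds only in the trivial cases. This solves a problem of Betsakos, Solynin and Vuorinen, and answers a question of Pouliasis and Solynin for such condensers. As applications we find the cases of equality in Gehring's symmetrization theorem for rings, and we prove that extremal continua in Teichm\"uller's problem in space lie on a two-dimensional sphere.
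\end{abstract}

\maketitle

\section{Introduction}

Polarization is the simplest rearrangement of geometric function theory, and the classical symmetrizations can be built from it, see \cite{BS} and \cite{Dub}.

Let $n\geq2$. A \emph{condenser} is a pair $(E,F)$ of disjoint nonempty compact subsets of $\Rb=\R^n\cup\{\infty\}$. These sets are its \emph{plates}, and $\Omega=\Rb\setminus(E\cup F)$ is its \emph{field}. For $1<p<\infty$ its $p$-capacity is
\[
\capp_p(E,F)=\inf_\varphi\int_{\R^n}|\nabla\varphi|^p\,dx.
\]
Here $\varphi$ ranges over the \emph{admissible} functions, that is, the functions $\Rb\to[0,1]$ that are Lipschitz in the chordal metric, equal $1$ near $E$ and vanish near $F$.

Let $H$ be an open half-space and let $\sigma$ be the reflection in $\partial H$. The \emph{polarization} of $(E,F)$ is the condenser with plates
\[
E^+=\big((E\cup\sigma E)\cap\overline H\big)\cup(E\cap\sigma E),\qquad
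F^-=\big((F\cup\sigma F)\setminus H\big)\cup(F\cap\sigma F).
\]
The polarization inequality \cite{Wol,Dub87} states that
\begin{equation}\label{eq:pol}
\capp_p(E^+,F^-)\leq\capp_p(E,F).
\end{equation}
The \emph{conformal capacity} $\capp_n$ is M\"obius invariant. When $p=n$ we therefore let $H$ be any M\"obius image of a half-space, so that $\sigma$ may be an inversion.

Our main result identifies the cases of equality for conformal capacity.

\begin{theorem}\label{thm:main}
Let $(E,F)$ be a condenser of positive conformal capacity. Suppose that its field and at least one of its plates are connected. Then
\[
\capp_n(E^+,F^-)=\capp_n(E,F)
\]
if and only if $(E^+,F^-)$ coincides with $(E,F)$ or with $(\sigma E,\sigma F)$ up to sets of zero conformal capacity.
\end{theorem}

For $p=2$, and so for conformal capacity in the plane, the cases of equality in \eqref{eq:pol} are known, see Dubinin \cite{Dub} and Betsakos and Pouliasis \cite{BP}. The question for conformal capacity in dimensions $n\geq3$ is stated as open by Pouliasis and Solynin \cite[Remark 1]{PS}. Betsakos, Solynin and Vuorinen \cite[Section 6]{BSV} pose it for compact subsets $E$ of the unit ball, with $F$ the complement of the ball. Theorem \ref{thm:main} solves the latter problem; as in the plane, $E$ must be assumed not to disconnect the ball. It answers the former question when one plate is connected, and in particular for all rings. We do not settle the case in which both plates are disconnected.

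When $p=2$, the result comes from the strong maximum principle applied to a difference of two potentials. Its nonlinear substitute would be the strong comparison principle for $p$-harmonic functions. This holds in the plane \cite{Man}, but for $n\geq3$ and $p\neq2$ it is an open problem, as is unique continuation. Our proof uses neither.

We give two applications. A \emph{ring} is a condenser whose field is connected and whose plates are nondegenerate continua. For a condenser with $\infty\in F$, the \emph{spherical symmetrization} $(E^*,F^*)$ is defined on each sphere $S_r=\{|x|=r\}$ as follows. If $E\cap S_r$ is nonempty, it is replaced by the closed cap of the same area centered at $re_1$. The same is done to $F\cap S_r$, with center $-re_1$. Gehring \cite{Geh61} proved, for rings in three-space, that
\begin{equation}\label{eq:sym}
\capp_n(E^*,F^*)\leq\capp_n(E,F),
\end{equation}
and Sarvas \cite{Sar} proved this for all such condensers in all dimensions.

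\begin{corollary}\label{cor:sym}
A ring with $\infty\in F$ gives equality in \eqref{eq:sym} if and only if it is the image of $(E^*,F^*)$ under a rotation about the origin.
\end{corollary}

Given four distinct points of $\Rb$, Teichm\"uller's problem asks for the least value of $\capp_n(E,F)$ over disjoint continua $E\ni x_1,x_2$ and $F\ni y_1,y_2$, see \cite{Vuo}. We call a pair that attains it \emph{extremal}. Lines count as circles and planes as spheres.

\begin{corollary}\label{cor:teich}
If $(E,F)$ is extremal, then $E\cup F$ is contained in a two-dimensional sphere. If some circle contains disjoint arcs with endpoints $x_1,x_2$ and $y_1,y_2$, respectively, then $E$ and $F$ are these arcs.
\end{corollary}

In the second case the arcs are extremal by \eqref{eq:sym}, and the corollary says that the Teichm\"uller ring is the only extremal.

Section \ref{sec:prelim} collects the background. In Section \ref{sec:results} we state Theorem \ref{thm:p}, a version of Theorem \ref{thm:main} for all exponents, and Theorem \ref{thm:closed}, the local result that replaces the strong comparison principle. There we also deduce the results above. Theorem \ref{thm:p} is proved in Section \ref{sec:p} by a duality argument, and Theorem \ref{thm:closed} is proved in Section \ref{sec:closed}. Section \ref{sec:ex} concerns the connectedness assumptions.

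\section{Preliminaries}\label{sec:prelim}

We write $\chi_A$ for the characteristic function of a set $A$ and $|A|$ for its Lebesgue measure. The letters $c$ and $C$ denote positive constants that depend only on $n$ and $p$.

\subsection{Closed forms}
A locally integrable $1$-form $\omega$ is \emph{closed} if $d\omega=0$ in the sense of distributions. This is a local property, and it is preserved by limits in $L^1_\loc$. A bounded closed form on a convex domain is the differential of a Lipschitz function. We often use the fact that the gradient of a Sobolev function $u$ vanishes almost everywhere on $u^{-1}(N)$ when $N\subset\R$ is a null set.

\subsection{$p$-harmonic functions}
A function $u\in W^{1,p}_\loc$ is a \emph{supersolution} in an open set if
\[
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\eta\,dx\geq0
\]
for all test functions $\eta\geq0$ supported there. It is a \emph{subsolution} if $-u$ is a supersolution, and \emph{$p$-harmonic} if it is both. We use the weak comparison principle, and the strong minimum principle for continuous supersolutions, see \cite{HKM}. We also need three regularity results.
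\begin{enumerate}
\item[(R1)] A $p$-harmonic function is locally $C^{1,\gamma}$ for some $\gamma>0$, and it is smooth where its gradient is nonzero \cite{DiB,Lew}.
\item[(R2)] If $B$ is a ball, the $p$-harmonic functions in $B$ whose boundary values range over a bounded subset of $C^{1,\gamma}(\partial B)$ form a bounded subset of $C^{1,\gamma'}(\overline B)$ for some $\gamma'>0$ \cite[Theorem 1]{Lie}.
\item[(R3)] If $u$ is $p$-harmonic, then $|\nabla u|^{p-2}\nabla u\in W^{1,2}_\loc$ \cite{Lou,CM}.
\end{enumerate}

Strong comparison is well known away from critical points. We record it in the following form.

\begin{lemma}\label{lem:scp}
Let $u$ be $p$-harmonic in an open set $D$.
\begin{enumerate}
\item[(i)] If $v\geq u$ is $p$-harmonic in $D$, then $\nabla u=\nabla v=0$ on $D\cap\partial\{u<v\}$.
\item[(ii)] If $v\geq u$ is a supersolution in $D$ and $\nabla u(x)\neq0$, then either $v=u$ almost everywhere near $x$, or $v>u$ almost everywhere near $x$.
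\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the gradients agree wherever $u=v$. If they are nonzero at such a point, then $v-u$ solves a linear uniformly elliptic equation nearby, and so it vanishes nearby.

For (ii), consider balls $B$ centered at $x$ on whose closures $\nabla u\neq0$. Let $v_B$ be $p$-harmonic in $B$ with the Sobolev boundary values of $v$. Then $u\leq v_B\leq v$. By (i), either $v_B>u$ in $B$ or $v_B=u$ in $B$. If the first case occurs for some $B$, we are done. Otherwise $v-u$ has zero trace on all small spheres centered at $x$, and it vanishes near $x$.
\end{proof}

\subsection{The linearized equation}
Let $U$ be $p$-harmonic and $g=|\nabla U|$. Where $g>0$, we have $a_{ij}U_{ij}=0$, with summation over repeated indices and
\[
a_{ij}=a_{ij}(\nabla U),\qquad a_{ij}(\xi)=\delta_{ij}+(p-2)\frac{\xi_i\xi_j}{|\xi|^2}.
\]
The eigenvalues of $(a_{ij})$ are $1$ and $p-1$. The linearization at $U$ is
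\[
Lf=a_{ij}f_{ij}+b\cdot\nabla f,\qquad b_k=\frac{\partial a_{ij}}{\partial\xi_k}(\nabla U)\,U_{ij}.
\]
The next lemma is the usual Bernstein computation.

\begin{lemma}\label{lem:bern}
Where $g>0$, we have
\[
|b|\leq C\frac{|D^2U|}{g},\qquad LU=0,\qquad Lg\geq c\,\frac{|D^2U|^2}{g}.
\]
\end{lemma}

\begin{proof}
The first two claims hold because $a_{ij}(\xi)$ is homogeneous of degree zero. Differentiating the equation gives $LU_k=0$. If the coordinates are chosen so that $\nabla U=ge_n$ at a given point, then at this point
\[
Lg=\frac1g\sum_{k<n}a_{ij}U_{ki}U_{kj}\geq\frac cg\sum_{k<n}|\nabla U_k|^2.
\]
The last sum controls all second derivatives other than $U_{nn}$, and the equation gives $(p-1)U_{nn}=-\sum_{k<n}U_{kk}$.
\end{proof}

We will use the local maximum principle \cite[Theorem 9.20]{GT}. Suppose that $(a_{ij})$ is any measurable symmetric matrix field with eigenvalues between $\min\{1,p-1\}$ and $\max\{1,p-1\}$. If $\Psi\geq0$ is $C^2$ near $\overline B(x,r)$ and $a_{ij}\Psi_{ij}\geq0$, then
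\begin{equation}\label{eq:lmp}
\Psi(x)\leq Cr^{-n}\int_{B(x,r)}\Psi\,dy.
\end{equation}

\subsection{Potentials}
When $p\neq n$ we only consider condensers with $\infty\in E\cup F$. A subset of $\R^n$ is \emph{polar} if it has zero Sobolev $p$-capacity. A compact polar set has cutoff functions with arbitrarily small energy, supported in any given neighborhood. Hence two condensers whose plates differ by polar sets have the same capacity. When $p=n$, the point $\infty$ is negligible as well. See \cite[Chapters 2 and 4]{HKM} for these facts and for quasicontinuity.

Suppose that $\capp_p(E,F)>0$, and let $(\varphi_j)$ be a minimizing sequence of admissible functions. By uniform convexity, $\nabla\varphi_j$ converges in $L^p(\R^n)$ to a limit that does not depend on the sequence. After passing to a subsequence, $\varphi_j\to u$ in $W^{1,p}_\loc(\R^n)$. We take $u$ quasicontinuous. Then, outside a polar set, $u=1$ on $E\cap\R^n$ and $u=0$ on $F\cap\R^n$. A plate that omits $\infty$ is not polar, so $u$ is unique. It is the \emph{potential} of $(E,F)$. If the plates are made smaller without changing the capacity, then $(\varphi_j)$ is still minimizing, and the potential does not change.

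The gradient of $u$ vanishes almost everywhere on $E\cup F$. Using the competitors $\min\{\varphi_j+t\eta,1\}$ we see that $u$ is a supersolution in $\R^n\setminus F$. Similarly it is a subsolution in $\R^n\setminus E$, and so it is $p$-harmonic in the field. If the field is connected, then $0<u<1$ there.

We call the plate $F$ \emph{regular} if $u(x)\to0$ as $x\in\Omega$ tends to $F$, and we call $E$ regular if $u(x)\to1$ as $x\in\Omega$ tends to $E$. By the Wiener criterion \cite[Chapter 6]{HKM}, a nondegenerate continuum in $\R^n$ is regular when $p>n-1$. When $p=n$, M\"obius invariance extends this to continua in $\Rb$. The closure of a Lipschitz domain with compact boundary in $\R^n$ is regular for every $p$, and $\{\infty\}$ is regular when $p<n$.

\begin{lemma}\label{lem:tau}
Suppose that $\infty\in E\cup F$, that $\Omega$ is connected and that $\capp_p(E,F)>0$. Then there is $\tau\in(0,1)$ such that $u\geq\tau$ almost everywhere in a neighborhood of $E$.
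\end{lemma}

\begin{proof}
Fix an admissible $\psi$. The support of $\nabla\psi$ is a compact subset of $\Omega$. Let $2\tau$ be the minimum of $u$ on it. The functions $\psi(\tau-\varphi_j)_+$ have compact support in $\Omega$, and their gradients converge weakly in $L^p(\R^n)$ to
\[
\nabla\big(\psi(\tau-u)_+\big)=-\psi\chi_{\{u<\tau\}}\nabla u.
\]
Testing the equation with them gives $\int_{\{u<\tau\}}\psi|\nabla u|^p\,dx=0$. So $\psi(\tau-u)_+$ is constant, and it vanishes near $F$.
\end{proof}

\subsection{Polarization of functions}
For a function $\varphi$ write $\tilde\varphi=\varphi\circ\sigma$. Let $\varphi^+=\max\{\varphi,\tilde\varphi\}$ in $H$ and $\varphi^+=\min\{\varphi,\tilde\varphi\}$ elsewhere. If $\varphi$ is admissible for $(E,F)$, then $\varphi^+$ is admissible for $(E^+,F^-)$ and has the same energy. This proves \eqref{eq:pol}. Applied to a minimizing sequence, it also shows that \emph{if equality holds in \eqref{eq:pol}, then $u^+$ is the potential of $(E^+,F^-)$}.

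\section{Main results}\label{sec:results}

Throughout, $n\geq2$ and $1<p<\infty$. We prove the following two theorems.

\begin{theorem}\label{thm:p}
Let $(E,F)$ be a condenser with $\infty\in E\cup F$, with connected field and with positive $p$-capacity. Suppose that $F$ is connected and regular. Let $u$ be the potential and let $H$ be a half-space. The following are equivalent.
\begin{enumerate}
\item[(i)] $\capp_p(E^+,F^-)=\capp_p(E,F)$.
\item[(ii)] $u^+=u$ or $u^+=\tilde u$.
\item[(iii)] Up to polar sets, $(E^+,F^-)$ equals $(E,F)$ or $(\sigma E,\sigma F)$.
\end{enumerate}
\end{theorem}

No regularity is required of $E$. The choice $F=\{\infty\}$ with $p<n$ gives the usual $p$-capacity of a compact set.

\begin{theorem}\label{thm:closed}
Let $u\leq v$ be $p$-harmonic in an open subset of $\R^n$. Then the forms $\chi_{\{u<v\}}\,du$ and $\chi_{\{u<v\}}\,dv$ are closed.
\end{theorem}

These forms are continuous by Lemma \ref{lem:scp}, and they are closed away from $\partial\{u<v\}$. That alone is not enough, since a $C^1$ function can vary along a connected set of critical points \cite{Whi}.

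We first derive the results of the introduction from Theorem \ref{thm:p}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After interchanging $E$ with $F$ and $H$ with $\sigma H$ if necessary, $F$ is connected. It is nondegenerate because the capacity is positive, and so it is regular. If $\partial H$ does not meet $E\cup F$, we add one point of $\partial H$ to $E$. This keeps the field connected and changes neither the two capacities nor the potential. Now send a point of $\partial H\cap(E\cup F)$ to $\infty$ by a M\"obius map and apply Theorem \ref{thm:p}.
\end{proof}

This proof also gives conclusion (ii) of Theorem \ref{thm:p} in the setting of Theorem \ref{thm:main}. We apply it to rings with $p=n$. The potential of a ring is continuous on $\Rb$, with $E=\{u=1\}$ and $F=\{u=0\}$. The passage from polarizations to symmetry in the next proof is standard, compare \cite{BS}.

\begin{proof}[Proof of Corollary \ref{cor:sym}]
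Rotations preserve capacity. Conversely, assume equality in \eqref{eq:sym}, and let $H=\{x\cdot\nu>0\}$ with $\nu\neq0$. The condensers $(E,F)$ and $(E^+,F^-)$ have the same spherical symmetrization. Applying \eqref{eq:sym} to the second one gives equality in \eqref{eq:pol}. Hence $u-\tilde u$ does not change sign in $H$.

Let $\xi=\int_{\R^n}x\,u(x)e^{-|x|^2}\,dx$. Then
\[
\xi\cdot\nu=\int_H(x\cdot\nu)(u-\tilde u)e^{-|x|^2}\,dx,
\]
so $u\geq\tilde u$ in $H$ whenever $\xi\cdot\nu\geq0$. Taking $\nu=x-y$, we find that $u(x)\geq u(y)$ whenever $|x|=|y|$ and $x\cdot\xi\geq y\cdot\xi$. If $\xi=0$, then $u$ is radial. Otherwise the nonempty sets $E\cap S_r$ and $F\cap S_r$ are closed caps centered in the directions $\xi$ and $-\xi$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:teich}]
Add to $F$ all components of $\Rb\setminus F$ that miss $E$, and then do the same with the roles reversed. This does not change the capacity. The new plates are disjoint continua with connected complements, and the new field is connected by the Mayer--Vietoris sequence. The claims for the new pair imply those for the old one. So we may assume that $(E,F)$ is a ring.

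Let $H$ be a M\"obius image of a half-space with $x_1,x_2\in\overline H$ and $y_1,y_2\notin H$. The sets
\[
E'=(E\cup\sigma E)\cap\overline H,\qquad F'=(F\cup\sigma F)\setminus H
\]
are the images of $E$ and $F$ under the two folding maps. They are disjoint continua and contain the prescribed points. Hence
\[
\capp_n(E,F)\leq\capp_n(E',F')\leq\capp_n(E^+,F^-)\leq\capp_n(E,F).
\]
Thus $u^+$ is the potential of $(E',F')$, and it equals $u$ or $\tilde u$. It is a continuous subsolution in $\sigma H$ and vanishes at $y_1\in\overline{\sigma H}$, so $u^+<1$ in $\sigma H$. Similarly $u^+>0$ in $H$. It follows that one of $E,F$ lies in $\overline H$ and the other in $\overline{\sigma H}$.

Identify $\Rb$ with the unit sphere in $\R^{n+1}$ and set
\[
X=\{(x,1):x\in E\}\cup\{-(y,1):y\in F\}\subset\R^{n+2}.
\]
Let $X_0\subset X$ consist of the four vectors given by the prescribed points. If a nonzero linear functional $\ell$ is nonnegative on $X_0$, then $x\mapsto\ell(x,1)$ takes both signs on the sphere, since otherwise it would have at most one zero there. So we may take $H=\{x:\ell(x,1)>0\}$, and we obtain:
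\begin{equation}\label{eq:sign}
\text{if $\ell\geq0$ on $X_0$, then $\ell$ does not change sign on $X$.}
\end{equation}

The span $Y$ of $X_0$ has dimension $3$ or $4$. Applying \eqref{eq:sign} to the functionals that vanish on $Y$, we see that the image of $X$ in $\R^{n+2}/Y$ spans at most a line. If $\dim Y=3$, then $X$ spans a space of dimension at most $4$, which is the first claim.

Suppose next that some functional $\ell_0$ is positive on $X_0$. If $\ell\geq0$ on $X_0$, then \eqref{eq:sign} gives $\ell+\varepsilon\ell_0\geq0$ on $X$ for all $\varepsilon>0$, and so $\ell\geq0$ on $X$. In particular $X\subset Y$. Such an $\ell_0$ exists if $\dim Y=4$, and this completes the proof of the first claim.

It also exists under the hypothesis of the second claim. Then $E$ and $F$ lie on the given circle, and by connectedness they contain the respective arcs. Choose $\ell$ so that $\ell(x,1)$ vanishes at $x_1$ and $x_2$ and is negative at the points of the circle outside the first arc. Since $\ell\geq0$ on $X$, the set $E$ is contained in that arc. The argument for $F$ is the same.
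\end{proof}

\section{Proof of Theorem \ref{thm:p}}\label{sec:p}

In this section we assume Theorem \ref{thm:closed}. Let $E$, $F$, $H$ and $u$ be as in Theorem \ref{thm:p}. We noted in Section \ref{sec:prelim} that (iii) implies (i).

Suppose that $u^+=u$. By quasicontinuity, $u\geq\tilde u$ in $H$ outside a polar set. Up to polar sets we have $E=\{u=1\}$ and $F=\{u=0\}$ in $\R^n$, and therefore $\sigma E\cap H\subset E$ and $F\cap H\subset\sigma F$. This means that $(E^+,F^-)=(E,F)$ up to polar sets. The case $u^+=\tilde u$ is symmetric, so (ii) implies (iii).

From now on we assume (i), and we prove (ii). Let
\[
R=\{x\in\Omega:\nabla u(x)\neq0\},\qquad V=|\nabla u|^{p-2}\nabla u,
\]
and consider the $\sigma$-invariant set
\[
A=\{x\in H:u>\tilde u\}\cup\{x\in\sigma H:u<\tilde u\}.
\]
Take $\tau$ from Lemma \ref{lem:tau}. Define $\bar u=\min\{u,\tau\}$ in $\Omega$, $\bar u=\tau$ on $E$ and $\bar u=0$ on $F$. Since $F$ is regular, $\bar u$ is continuous on $\Rb$. For $0<\alpha<\beta<\tau$ the set $\{\alpha\leq\bar u\leq\beta\}$ is a compact subset of $\Omega$, and so
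\[
z=z_{\alpha,\beta}=\min\{\max\{\bar u,\alpha\},\beta\}
\]
is Lipschitz. The proof rests on three lemmas.

\begin{lemma}\label{lem:flux}
Let $W$ be any union of components of $R$. Then $\chi_WV$ is divergence free in $\Omega$, and every admissible $\varphi$ satisfies
\begin{equation}\label{eq:flux}
\int_WV\cdot\nabla\varphi\,dx=\int_W|\nabla u|^p\,dx.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:colour}
The set $A\cap R$ agrees, up to a null set, with a union of components of $R$.
\end{lemma}

\begin{lemma}\label{lem:prim}
For $0<\alpha<\beta<\tau$ there is a Lipschitz function $f$ on $\R^n$ with $\nabla f=\chi_A\nabla z$ almost everywhere.
\end{lemma}

For $W=R$, identity \eqref{eq:flux} is the first variation that underlies the duality between capacity and the modulus of separating surfaces, see \cite{Geh62,Zie} and compare \cite[Lemma 5.2]{LR}. Its localized form says that no admissible function has zero gradient on a whole component of $R$. We use Lemma \ref{lem:prim} to build an admissible function whose gradient vanishes outside $A$. We finish the proof of the theorem first, and then prove the lemmas.

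\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $W$ be the union of components given by Lemma \ref{lem:colour}. It is enough to show that
\begin{equation}\label{eq:alt}
W=\emptyset\quad\text{or}\quad W=R.
\end{equation}
Indeed, if $W=\emptyset$, then $\nabla u=0$ almost everywhere in $A$. The same holds for $\nabla\tilde u$, because $A$ is $\sigma$-invariant. Hence $(u-\tilde u)_+$ is constant in $H$. It has zero trace on $\partial H$, so $u\leq\tilde u$ in $H$ and $u^+=\tilde u$. If $W=R$, the same argument on the complement of $A$ gives $u^+=u$.

Fix $\beta\in(0,\tau)$. The set $K=\{\bar u\geq\beta\}$ is a compact neighborhood of $E$ in $\{\bar u>0\}=\Rb\setminus F$. The latter set is connected, since each of its components accumulates at $F$ and therefore meets the connected set $\Omega$. We can thus choose $\alpha\in(0,\beta)$ so small that $K$ lies in a single component $D$ of $\{\bar u>\alpha\}$. We also require that $|\{\bar u=\alpha\}|=0$, which excludes only countably many values. Let $f$ be given by Lemma \ref{lem:prim}. It is constant near $\infty$, so we regard it as a function on $\Rb$.

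By the minimum principle, each component of $\{\bar u<\alpha\}$ meets $F$. Since $F$ is connected, $\{\bar u<\alpha\}$ is connected. So $f$ is constant there, and we take this constant to be zero. By the strong minimum principle and the choice of $\alpha$, no point of $\{\bar u=\alpha\}$ is a local minimum of $u$. Hence $f=0$ on $\{\bar u\leq\alpha\}$, and in particular on $\partial D$.

We claim that $f$ is a supersolution in $D\cap\R^n$. Let $\eta\geq0$ be a test function there and let $\theta_\delta(t)=\min\{(\beta-t)_+/\delta,1\}$. The function $\eta\,\theta_\delta(\bar u)$ is Lipschitz with compact support in $\Omega$. Lemma \ref{lem:flux} gives
\[
\int_W\theta_\delta(\bar u)\,V\cdot\nabla\eta\,dx=-\int_W\eta\,\theta_\delta'(\bar u)|\nabla u|^p\,dx\geq0.
\]
In $D$ we have $|\nabla f|^{p-2}\nabla f=\chi_{W\cap\{\bar u<\beta\}}V$, so the claim follows as $\delta\to0$. By the strong minimum principle, either $f=0$ in $D$ or $f>0$ in $D$. This includes the point $\infty$ if it lies in $D$, since $f$ is constant near it.

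If $f=0$ in $D$, then $\varphi=\chi_D(z-\alpha)/(\beta-\alpha)$ is admissible and $\nabla\varphi=0$ almost everywhere in $W$. By \eqref{eq:flux}, $W$ is empty.

If $f>0$ in $D$, then $\varphi=\chi_D\min\{f/\min_Kf,\,1\}$ is admissible and $\nabla\varphi=0$ almost everywhere in $R\setminus W$. By \eqref{eq:flux} applied to $R\setminus W$, this set is empty. This proves \eqref{eq:alt}.
\end{proof}

The cutoff near critical points in the next proof is familiar from \cite{DS,Lou}.

\begin{proof}[Proof of Lemma \ref{lem:flux}]
Let $\eta\in C_c^\infty(\Omega)$ and $\zeta_\varepsilon=\min\{(|V|/\varepsilon-1)_+,1\}$. Since $V=0$ on $\Omega\cap\partial W$, the function $\chi_W\zeta_\varepsilon\eta$ is Lipschitz with compact support in $W$. Testing the equation with it gives
\[
\Big|\int_W\zeta_\varepsilon V\cdot\nabla\eta\,dx\Big|\leq2\int_{\{\varepsilon<|V|<2\varepsilon\}}|\eta|\,|DV|\,dx.
\]
By (R3), the right side tends to zero with $\varepsilon$. Hence $\chi_WV$ is divergence free in $\Omega$.

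If $\varphi$ is admissible and $(\varphi_j)$ is a minimizing sequence, then $\varphi-\varphi_j$ has compact support in $\Omega$. So $\int_WV\cdot\nabla\varphi\,dx=\int_WV\cdot\nabla\varphi_j\,dx$. Since $V\in L^{p/(p-1)}(\R^n)$, we obtain \eqref{eq:flux} as $j\to\infty$.
\end{proof}

Assumption (i) enters through the following observation. Let $B\subset\Omega\setminus\partial H$ be a domain. Then
\begin{equation}\label{eq:min}
m=\min\{u,\tilde u\}\text{ is $p$-harmonic in $B$ if }B\cap\sigma F=\emptyset.
\end{equation}
Indeed, $B$ and $\sigma B$ both miss $E\cap\sigma E$ and $F\cup\sigma F$. The one that lies in $\sigma H$ is therefore in the field of $(E^+,F^-)$, and there the $\sigma$-invariant function $m$ equals the potential $u^+$. In the same way, $\max\{u,\tilde u\}$ is $p$-harmonic in $B$ if $B\cap\sigma E=\emptyset$.

\begin{proof}[Proof of Lemma \ref{lem:colour}]
We show that $\chi_A$ is almost everywhere constant near each $x\in R$.

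Suppose that $x\notin\partial H$. A small ball $B\subset R\setminus\partial H$ centered at $x$ misses $\sigma F$ or $\sigma E$. Assume that it misses $\sigma F$. By \eqref{eq:min} and Lemma \ref{lem:scp}(i), either $m<u$ in $B$ or $m=u$ in $B$. In the first case $\tilde u<u$ in $B$. In the second case $\tilde u$ is a supersolution with $\tilde u\geq u$, and Lemma \ref{lem:scp}(ii) applies. Thus one of the relations $\tilde u<u$, $\tilde u=u$, $\tilde u>u$ holds almost everywhere near $x$. If $B$ misses $\sigma E$, we apply the same argument to $-u$ and $-\tilde u$.

If $x\in\partial H$, take a ball $B\subset R$ centered at $x$. It is $\sigma$-invariant, so it misses $\sigma F$. As before, $m<u$ in $B\cap H$ or $m=u$ in $B\cap H$. Thus $\chi_A$ is constant in $B\cap H$, and it has the same value in $B\cap\sigma H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prim}]
We first show that $\chi_A\,dz$ is closed near each $x\in H$. If $\bar u(x)\notin[\alpha,\beta]$, then $dz=0$ near $x$. If $\bar u(x)\neq\bar u(\sigma x)$, then $\chi_A$ is almost everywhere constant near $x$, by the continuity of $\bar u$.

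In the remaining case both $x$ and $\sigma x$ lie in $\Omega$. By \eqref{eq:min}, the functions $m\leq u$ are $p$-harmonic near $x$, and there $A=\{m<u\}$. By Theorem \ref{thm:closed}, $\chi_A\,du$ is closed near $x$. So is $\zeta(u)\chi_A\,du$ for every $\zeta\in C^1(\R)$, because $du\wedge\chi_A\,du=0$. Letting $\zeta$ tend boundedly to $\chi_{(\alpha,\beta)}$, we find that $\chi_A\,dz$ is closed near $x$.

Hence there is a Lipschitz function $f$ on the closed half-space with $\nabla f=\chi_A\nabla z$. Extend it to $\R^n$ by
\[
f(\sigma x)=f(x)-\big(z(x)-z(\sigma x)\big)_+,\qquad x\in H.
\]
The extension is continuous across $\partial H$, and so it is Lipschitz. Almost everywhere, $z\geq\tilde z$ in $H\cap A$ and $z\leq\tilde z$ in $H\setminus A$. Thus in $H$
\[
\nabla\tilde f=\chi_A\nabla z-\chi_A\nabla(z-\tilde z)=\chi_A\nabla\tilde z.
\]
Since $A$ is $\sigma$-invariant, $\nabla f=\chi_A\nabla z$ in $\sigma H$ as well.
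\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

The main step is the following estimate. It says that, outside a small set of levels, the gradient is controlled by any positive solution of the linearized equation, all the way up to the critical set.

\begin{proposition}\label{prop:levels}
There is $\rho_0=\rho_0(n,p)>0$ with the following property. Let $0<\rho\leq\rho_0$, and let $U$ be $p$-harmonic in $B=B(0,3\rho)$ with $2(p-1)|\nabla U|\leq1$. Let $P$ be a union of components of $\{x\in B:\nabla U\neq0\}$, and let $h>0$ be a smooth solution of $Lh=0$ in $P$. Then there are Borel sets $T_k\subset\R$, $k=1,2,\dots$, such that $|\R\setminus T_k|\to0$ and
\begin{equation}\label{eq:levels}
|\nabla U|\leq kh\qquad\text{in }P\cap B(0,\rho)\cap U^{-1}(T_k).
\end{equation}
\end{proposition}

Let $u\leq v$ be as in Theorem \ref{thm:closed}, and write $w=v-u$ and $O=\{w>0\}$. The theorem is local. We may therefore assume that $u$ and $v$ are $p$-harmonic near the closure of $B=B(0,3\rho)$, where $\rho\leq\rho_0$, and prove closedness in $B(0,\rho)$.

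The function $w$ need not solve the linearized equation, so we interpolate between $u$ and $v$. For $s\in[0,1]$ let $u_s$ be $p$-harmonic in $B$ with boundary values $u+sw$. Then $u_0=u$ and $u_1=v$, and by comparison
\begin{equation}\label{eq:family}
0\leq u_{s'}-u_s\leq(s'-s)\max_{\overline B}w\qquad\text{for }s\leq s'.
\end{equation}
By (R1), (R2) and \eqref{eq:family}, the map $s\mapsto u_s$ is continuous into $C^1(\overline B)$. After multiplying $u$ and $v$ by a positive constant, $2(p-1)|\nabla u_s|\leq1$ for all $s$.

We have $0\leq u_s-u\leq w$, and $w$ vanishes together with its gradient outside $O$. Combining this with Lemma \ref{lem:scp}(i), we get
\begin{equation}\label{eq:contact}
\nabla u_s=\nabla u\ \text{ on }\overline B\setminus O,\qquad\nabla u_s=0\ \text{ on }\overline B\cap\partial O.
\end{equation}
Hence $P_s=\{x\in B\cap O:\nabla u_s\neq0\}$ is a union of components of $\{x\in B:\nabla u_s\neq0\}$.

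\begin{lemma}\label{lem:jacobi}
For some $s\in(0,1)$, the equation linearized at $u_s$ has a smooth solution $h>0$ in $P_s$ with
\[
\int_{P_s}\frac hw\,dx<\infty.
\]
\end{lemma}

We postpone the proofs of the proposition and the lemma, and deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Take $s$ and $h$ from Lemma \ref{lem:jacobi}, and apply Proposition \ref{prop:levels} with $U=u_s$ and $P=P_s$. The form $\omega_k=\chi_{T_k}(U)\,dU$ is the differential of the Lipschitz function $\int_0^U\chi_{T_k}(t)\,dt$, so it is closed.

Let $\zeta_\varepsilon=\min\{(w/\varepsilon-1)_+,1\}$. Then $d(\zeta_\varepsilon\omega_k)=d\zeta_\varepsilon\wedge\omega_k$. This form vanishes almost everywhere outside $P\cap\{\varepsilon<w<2\varepsilon\}$, and on that set $|\nabla\zeta_\varepsilon|\leq2|\nabla w|/w$. By \eqref{eq:levels},
\[
\int_{B(0,\rho)}|d\zeta_\varepsilon\wedge\omega_k|\,dx\leq2k\max_{\overline B}|\nabla w|\int_{P\cap\{w<2\varepsilon\}}\frac hw\,dx.
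\]
For fixed $k$ the right side tends to zero with $\varepsilon$. Since $\zeta_\varepsilon\to\chi_O$, the form $\chi_O\omega_k$ is closed in $B(0,\rho)$.

Along a subsequence, $\chi_{T_k}\to1$ almost everywhere in $\R$. Then $\omega_k\to dU$ almost everywhere and boundedly, so $\chi_O\,dU$ is closed in $B(0,\rho)$. By \eqref{eq:contact},
\[
\chi_O\,du=\chi_O\,dU-d(U-u),\qquad\chi_O\,dv=\chi_O\,du+dw,
\]
and both forms are closed there.
\end{proof}

To prove the proposition we construct, for each level $t$, a subsolution of a uniformly elliptic equation that is supported near $\{U=t\}$. An average over $t$, followed by De Giorgi's iteration, shows that most of these subsolutions vanish in $B(0,\rho)$.

\begin{proof}[Proof of Proposition \ref{prop:levels}]
Let $g=|\nabla U|$ and $\kappa(x)=1+|x|^2$. We have $a_{ij}\kappa_{ij}=2(n+p-2)\geq2$ and $|\nabla g|\leq|D^2U|$. By Lemma \ref{lem:bern}, in $P$,
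\begin{align*}
L(\kappa g)&=\kappa Lg+2a_{ij}\kappa_ig_j+g\,b\cdot\nabla\kappa+g\,a_{ij}\kappa_{ij}\\
&\geq c\,\frac{|D^2U|^2}{g}-C\rho|D^2U|+2g\geq\frac c2\,\frac{|D^2U|^2}{g}+g,
\end{align*}
provided that $\rho_0\leq1/3$ is small enough. For $k\geq1$ and $t\in\R$ define in $P$
\[
\Phi=\Phi_{k,t}=\kappa g-kh-(U-t)^2.
\]
Since $L\big((U-t)^2\big)=2(p-1)g^2\leq g$, we get
\[
a_{ij}\Phi_{ij}=L\Phi-b\cdot\nabla\Phi\geq\frac c2\,\frac{|D^2U|^2}{g}-C\,\frac{|D^2U|\,|\nabla\Phi|}{g}\geq-C\,\frac{|\nabla\Phi|^2}{g}.
\]
Also $\Phi\leq2g$. Thus, if $\varepsilon>0$ and $q=q(n,p)\geq3$ is large, then on $\{\Phi>\varepsilon\}$
\[
a_{ij}\big((\Phi-\varepsilon)^q\big)_{ij}\geq q(\Phi-\varepsilon)^{q-2}\big(c(q-1)-2C\big)|\nabla\Phi|^2\geq0.
\]

Since $g=0$ on $B\cap\partial P$, the function $(\Phi-\varepsilon)_+^q$ vanishes near every point of $B\cap\partial P$. Its extension by zero is therefore $C^2$ in $B$. We set $a_{ij}=\delta_{ij}$ outside $P$, apply \eqref{eq:lmp} and let $\varepsilon\to0$. This shows that
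\[
\Psi=\chi_P\,\Phi_+^q
\]
satisfies \eqref{eq:lmp} in every ball compactly contained in $B$.

Now let
\[
I_k(t)=\int_{\{x\in P:\,\Phi_{k,t}>0\}}\Phi_{k,t}^{-1/4}\,dx.
\]
For $\lambda>0$ the integral of $(\lambda-t^2)^{-1/4}$ over $\{t^2<\lambda\}$ is $C\lambda^{1/4}$. By Tonelli's theorem,
\begin{equation}\label{eq:average}
\int_\R I_k(t)\,dt=C\int_P(\kappa g-kh)_+^{1/4}\,dx.
\end{equation}
Since $h>0$, this tends to zero as $k\to\infty$, by dominated convergence.

Let $\mu_i$ be the supremum of $\Psi$ over $B(0,(1+2^{-i})\rho)$, $i\geq0$. Then $\mu_0\leq(p-1)^{-q}$. Where $\Psi>0$ we have $\Psi=\Phi^{-1/4}\Psi^{1+1/(4q)}$. So \eqref{eq:lmp} with $r=2^{-i-1}\rho$ gives
\[
\mu_{i+1}\leq C\rho^{-n}2^{ni}I_k(t)\,\mu_i^{1+1/(4q)}.
\]
With this constant $C$, choose $\varepsilon_0>0$ so that $C\rho^{-n}\varepsilon_0(p-1)^{-1/4}\leq2^{-4qn}$, and set
\[
T_k=\{t\in\R:I_k(t)\leq\varepsilon_0\}.
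\]
By \eqref{eq:average}, $|\R\setminus T_k|\to0$. If $t\in T_k$, induction gives $\mu_i\leq2^{-4qni}(p-1)^{-q}$ for all $i$, and so $\Phi_{k,t}\leq0$ in $P\cap B(0,\rho)$. At a point $x$ with $U(x)\in T_k$ we take $t=U(x)$ and obtain \eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jacobi}]
Put $u_s=v$ for $s>1$, and let $h_{s,j}=j(u_{s+1/j}-u_s)$. By \eqref{eq:family}, these functions are nonnegative and uniformly bounded. Pointwise,
\[
\int_0^1h_{s,j}\,ds=v-j\int_0^{1/j}u_s\,ds\leq w.
\]
By Fatou's lemma,
\[
\int_0^1\liminf_{j\to\infty}\int_{B\cap O}\frac{h_{s,j}}{w}\,dx\,ds\leq|B|.
\]
Fix $s\in(0,1)$ and a subsequence along which the inner integrals are bounded. Write $U=u_s$, $P=P_s$ and $h^j=h_{s,j}$.

On a compact subset of $P$, the gradients of $u_{s+1/j}$ are bounded away from zero for large $j$. By (R2) and Schauder estimates, $u_{s+1/j}\to U$ locally in $P$ with all derivatives. Subtracting the equations of $u_{s+1/j}$ and $U$, we see that $h^j$ solves a linear equation whose coefficients converge, locally in $P$ and with all derivatives, to those of $L$. By Schauder estimates again, a further subsequence converges in the same sense to a function $h\geq0$ with $Lh=0$. Fatou's lemma gives $h/w\in L^1(P)$.

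It remains to show that $h>0$ in each component $Q$ of $P$. By the strong maximum principle, it is enough to show that $h$ does not vanish identically there.

Let $g=|\nabla U|$. Since $Lg\geq0$, the maximum of $g$ over $\overline Q$, which is positive, is attained at some $y\in\partial Q$. As $g=0$ on $B\cap\partial Q$, we have $y\in\partial B$. By \eqref{eq:contact}, $y\notin\partial O$, and so $w(y)>0$. Choose a ball $N\subset O$ centered at $y$ such that
\[
|\nabla u_{s'}-\nabla U(y)|<g(y)/2\qquad\text{in }N\cap B
\]
for all $s'$ close to $s$. The set $N\cap B$ is connected, lies in $P$ and meets $Q$. So it lies in $Q$.

Subtracting the equations in divergence form, we find that for large $j$ the function $h^j$ solves an equation $\dv(M_j\nabla h^j)=0$ in $N\cap B$, with ellipticity bounds independent of $j$. Moreover $h^j=w$ on $N\cap\partial B$. By the boundary oscillation estimate \cite[Theorem 8.27]{GT}, these bounded solutions have a common modulus of continuity at $y$. Hence $h(x)\to w(y)>0$ as $x\to y$ in $N\cap B$.
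\end{proof}

\section{The connectedness assumptions}\label{sec:ex}

Theorems \ref{thm:main} and \ref{thm:p} fail for disconnected fields. Let $B_1$ and $B_2$ be balls such that the closures of $2B_1$ and $2B_2$ are disjoint subsets of a half-space $H$, and let
\[
E=\overline B_1\cup\sigma\overline B_2,\qquad F=\Rb\setminus\big(2B_1\cup\sigma(2B_2)\big).
\]
The plate $F$ is connected and regular, and the field consists of two spherical shells. Polarization reflects the second shell into $H$ and leaves the first in place. The capacity is unchanged, but $E^+=\overline B_1\cup\overline B_2$ differs from both $E$ and $\sigma E$ by a set of positive measure.

We do not know whether the connectedness of a plate is needed. Our proof does show that a counterexample with regular plates would disprove unique continuation for the $p$-Laplace equation.

\begin{proposition}
Let $(E,F)$ be a condenser with $\infty\in E\cup F$, with connected field $\Omega$, with regular plates and with positive $p$-capacity. Suppose that equality holds in \eqref{eq:pol} for a half-space $H$, and that $u^+$ is neither $u$ nor $\tilde u$. Then some nonconstant $p$-harmonic function in $\Omega$ is constant on a ball.
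\end{proposition}

\begin{proof}
The proofs of Lemmas \ref{lem:flux}, \ref{lem:colour} and \ref{lem:prim} do not use the connectedness of $F$. Since $u$ is now continuous on $\Rb$, they apply with $\tau=1$ and $\bar u=u$. Let $W$ be the union of components given by Lemma \ref{lem:colour}. Letting $\alpha\to0$ and $\beta\to1$ in Lemma \ref{lem:prim}, we obtain $f\in W^{1,p}_\loc(\R^n)$ with $\nabla f=\chi_W\nabla u$. By Lemma \ref{lem:flux}, $f$ is $p$-harmonic in $\Omega$. Our hypothesis rules out \eqref{eq:alt}, so the open sets $W$ and $R\setminus W$ are both nonempty. The gradient of $f$ is nonzero on the first and zero on the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
D.~Betsakos and S.~Pouliasis.
Equality cases for condenser capacity inequalities under symmetrization.
\emph{Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A}, 66(2):1--24, 2012.

\bibitem{BSV}
D.~Betsakos, A.~Solynin, and M.~Vuorinen.
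Conformal capacity of hedgehogs.
\emph{Conform. Geom. Dyn.}, 27, 2023. arXiv:2205.08107.

\bibitem{BS}
F.~Brock and A.~Yu. Solynin.
An approach to symmetrization via polarization.
\emph{Trans. Amer. Math. Soc.}, 352:1759--1796, 2000.

\bibitem{CM}
A.~Cianchi and V.~G. Maz'ya.
Second-order two-sided estimates in nonlinear elliptic problems.
\emph{Arch. Ration. Mech. Anal.}, 229:569--599, 2018.

\bibitem{DS}
L.~Damascelli and B.~Sciunzi.
Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations.
\emph{J. Differential Equations}, 206:483--515, 2004.

\bibitem{DiB}
E.~DiBenedetto.
$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations.
\emph{Nonlinear Anal.}, 7:827--850, 1983.

\bibitem{Dub87}
V.~N. Dubinin.
Transformation of condensers in space.
\emph{Dokl. Akad. Nauk SSSR}, 296:18--20, 1987.

\bibitem{Dub}
V.~N. Dubinin.
\emph{Condenser capacities and symmetrization in geometric function theory}.
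Birkh\"auser, Basel, 2014.

\bibitem{Geh61}
F.~W. Gehring.
Symmetrization of rings in space.
\emph{Trans. Amer. Math. Soc.}, 101:499--519, 1961.

\bibitem{Geh62}
F.~W. Gehring.
Extremal length definitions for the conformal capacity of rings in space.
\emph{Michigan Math. J.}, 9:137--150, 1962.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, Berlin, second edition, 1983.

\bibitem{HKM}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio.
\emph{Nonlinear potential theory of degenerate elliptic equations}.
Oxford University Press, 1993.

\bibitem{Lew}
J.~L. Lewis.
Regularity of the derivatives of solutions to certain degenerate elliptic equations.
\emph{Indiana Univ. Math. J.}, 32:849--858, 1983.

\bibitem{Lie}
G.~M. Lieberman.
Boundary regularity for solutions of degenerate elliptic equations.
\emph{Nonlinear Anal.}, 12:1203--1219, 1988.

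\bibitem{LR}
A.~Lohvansuu and K.~Rajala.
Duality of moduli in regular metric spaces.
\emph{Indiana Univ. Math. J.}, 70, 2021.

\bibitem{Lou}
H.~Lou.
On singular sets of local solutions to $p$-Laplace equations.
\emph{Chin. Ann. Math. Ser. B}, 29:521--530, 2008.

\bibitem{Man}
J.~J. Manfredi.
$p$-harmonic functions in the plane.
\emph{Proc. Amer. Math. Soc.}, 103:473--479, 1988.

\bibitem{PS}
S.~Pouliasis and A.~Yu. Solynin.
Infinitesimally small spheres and conformally invariant metrics.
\emph{J. Anal. Math.}, 143, 2021. arXiv:1812.04651.

\bibitem{Sar}
J.~Sarvas.
Symmetrization of condensers in $n$-space.
\emph{Ann. Acad. Sci. Fenn. Ser. A I}, 522, 1972.

\bibitem{Vuo}
M.~Vuorinen.
\emph{Conformal geometry and quasiregular mappings}.
Lecture Notes in Mathematics 1319. Springer, Berlin, 1988.

\bibitem{Whi}
H.~Whitney.
A function not constant on a connected set of critical points.
\emph{Duke Math. J.}, 1:514--517, 1935.

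\bibitem{Wol}
V.~Wolontis.
Properties of conformal invariants.
\emph{Amer. J. Math.}, 74:587--606, 1952.

\bibitem{Zie}
W.~P. Ziemer.
Extremal length and conformal capacity.
\emph{Trans. Amer. Math. Soc.}, 126:460--473, 1967.

\end{thebibliography}

\end{document}
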